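\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rx}{\mathbb{R}[x]}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Positive Gorenstein Ideals and Special Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Blekherman's theorem on maximal positive Gorenstein ideals. It says that an extreme ray of the cone dual to sums of squares of degree $2d$ is either a point evaluation or has rank at least $3d-2$ (at least $6$ if $d=2$), and that these bounds are attained. The proof works directly in any number of variables. We restrict to a hyperplane, chosen to be special rather than generic, and add up a Hilbert function. Neither Cayley--Bacharach duality nor Bertini's theorem is needed. The same growth lemma proves Blekherman's theorem on strictly positive forms in ternary positive Gorenstein ideals.
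\end{abstract}

\maketitle

\section{Introduction}

Sums of squares of real forms are nonnegative, and the converse usually fails. The failure is witnessed by linear functionals that are nonnegative on squares without being sums of point evaluations. In \cite{PGI} Blekherman found the smallest possible rank of such a functional. The purpose of this note is to give a simpler proof of his result.

Write $\rx=\RR[x_1,\dots,x_n]$ and $S=\CC[x_1,\dots,x_n]$, with subscripts denoting graded pieces. For a set $W$ of forms, $\V(W)$ is its zero set in $\CP^{n-1}$. The cone dual to sums of squares is
$$\Sigma_{n,2d}^*=\{\ell\in\rx_{2d}^* \mid \text{the quadratic form } Q_\ell(f)=\ell(f^2) \text{ on } \rx_d \text{ is positive semidefinite}\}.$$
It contains the \textit{point evaluations} $f\mapsto f(v)$, where $v\in\RR^n$.

Over either field, a nonzero functional $\ell$ on forms of degree $e$ defines a homogeneous ideal $I(\ell)$. This ideal contains all forms of degree greater than $e$, and it contains a form $f$ of degree $k\le e$ exactly when $\ell(fg)=0$ for all $g$ of degree $e-k$. As in \cite{PGI}, we call it the \textit{Gorenstein ideal with socle $\ell$ of degree $e$}. It is \textit{positive} if $\ell\in\Sigma_{n,2d}^*$, and \textit{maximal positive} if $\ell$ spans an extreme ray of that cone. For $e=2d$ the space $I(\ell)_d$ is the kernel of $Q_\ell$, so its codimension is the rank of $Q_\ell$.

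\section{Results}

The main theorem is \cite[Theorem 2.1]{PGI}.

\begin{theorem}[Blekherman]\label{THM Main}
Suppose that $I\subset\rx$ is a maximal positive Gorenstein ideal whose socle has degree $2d$ and is not a point evaluation. Then $\V(I_d)=\emptyset$, $I_d\cdot\rx_d=I_{2d}$, and
$$\codim I_d\ge 3d-2\quad\text{for } d\ge3,\qquad \codim I_d\ge 6\quad\text{for } d=2.$$
Equality is attained by a complete intersection of degrees $(3,d,d)$ in three variables for $d\geq 3$, and by one of degrees $(2,2,2,2)$ in four variables for $d=2$.
\end{theorem}

The inequalities do not depend on positivity. We prove them in their complex form, \cite[Theorem 2.5]{PGI}.

\begin{theorem}[Blekherman]\label{THM Complex}
If a subspace $W\subset S_d$ satisfies $\V(W)=\emptyset$ and $W\cdot S_d\ne S_{2d}$, then $\codim W\ge 3d-2$ for $d\ge3$, and $\codim W\ge6$ for $d=2$.
\end{theorem}

The proof in \cite{PGI} treats three variables first. Bertini's theorem is used to write the socle as a combination of evaluations on a transverse intersection of two curves, and Cayley--Bacharach duality is applied repeatedly to residual subschemes. An induction on $n$ follows.\footnote{In the arXiv version this induction intersects $W$ with the forms not involving the last variable, and uses that the intersection still has no zeroes. That is not automatic, as $W=\{f\mid f(1,0,\dots,0)+f(0,\dots,0,1)=0\}$ shows. The proof given here does not use this step.} Two other routes pass through much stronger statements. By \cite{BSiV}, the bound $3d-2$ would follow from the conjecture of Ottaviani and Paoletti \cite{OP} on syzygies of Veronese embeddings. The Eisenbud--Green--Harris conjecture, a proof of which was announced in \cite{EGH}, reduces the bound to counting the divisors of a monomial.

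Our argument is as follows. For \textit{any} linear form $y$, Gorenstein symmetry expresses $\codim I_d$ as the sum of the Hilbert function of $I+(y)$ up to degree $d$, minus its sum beyond degree $d$. If the value $c$ of this function in degree $d$ satisfies $0<c<d$, a growth lemma estimates both sums and gives
$$\codim I_d\ \ge\ 3d-2+(c-2)(d-1-c).$$
A dimension count provides a $y$ with $c\ge2$. If $c\ge d$, we pass to the ideal $I:y$, whose socle degree is one less. The only algebraic geometry used in this proof is that a complex projective variety of dimension at least $m$ contains a common point of any $m$ hypersurfaces.

The separate tools are classical. The growth lemma is a known consequence of the theorems of Macaulay and Gotzmann; see \cite[Corollaries 2.3 and 2.5]{K}. We prove it directly, by an induction in the spirit of Green \cite{Green}. Vill \cite[Remark 2.23]{V} points out that applying it to the ideal generated by $W$ gives only $\codim W>d$. Splitting a Gorenstein Hilbert function along a linear form is a standard device, used for example in \cite{MNZ}, and the dimension count is Hopf's lemma on bilinear maps. Our contribution is to combine these tools at a special hyperplane, where they give the sharp bound.

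\subsection{Positive forms}
The other structural result of \cite{PGI} is its Theorem 2.7, from which Hilbert's 1893 theorem on multipliers of ternary forms is deduced there by separation. It also follows from the growth lemma. We prove it in Section \ref{SEC Positive}, which is not needed for the theorems above.

\begin{theorem}[Blekherman]\label{THM Positive}
For $d\geq 1$, no strictly positive ternary form of degree $2d+2$ lies in a positive Gorenstein ideal with socle of degree $4d$.
\end{theorem}

\section{Growth Lemma}

For a homogeneous ideal $J\subseteq S$ let $h_J(k)=\dim (S/J)_k$, which is zero for $k<0$. If $h_J$ vanishes in some degree $k\geq 0$, it vanishes in all higher degrees. For a linear form $y$, the image and cokernel of multiplication by $y$ on $S/J$ give
\begin{equation}\label{EQN Split}
h_J(k)=h_{J:y}(k-1)+h_{J+(y)}(k).
\end{equation}

\begin{lemma}\label{LEMMA Growth}
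If $h_J(k)\le k$, then $h_J(k+1)\le h_J(k)$. If moreover $h_J(k+1)=h_J(k)>0$, then $\V(J_{k+1})\ne\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $n+k$. We may assume that $h_J(k+1)\ge h_J(k)>0$, so $k\ge1$. If $n=1$, both values are $1$ and $J_{k+1}=0$, so we are done.

If $n\ge2$, choose a linear form $y\ne0$ such that $y:(S/J)_k\to(S/J)_{k+1}$ is not onto. Any $y$ will do if the dimensions differ, and otherwise we take a zero of the determinant. Then $h_{J+(y)}(k+1)>0$, and hence $h_{J+(y)}(k)>0$. By \eqref{EQN Split} we get $h_{J:y}(k-1)\le k-1$ and $h_{J+(y)}(k)\le k$. The induction hypothesis, applied to $J:y$ and to the image of $J$ in $S/(y)$, gives
$$h_{J:y}(k)\le h_{J:y}(k-1),\qquad h_{J+(y)}(k+1)\le h_{J+(y)}(k).$$
Adding these gives $h_J(k+1)\le h_J(k)$. Both inequalities are therefore equalities. By induction, the second equality provides a zero of $J_{k+1}$ on the hyperplane $y=0$.
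\end{proof}

\begin{cor}\label{COR Growth}
Suppose that $\V(J_d)=\emptyset$.
\begin{enumerate}
\item[(a)] If $k\ge d-1$ and $h_J(k)\le k$, then $h_J(k+j)\le\max(h_J(k)-j,0)$ for all $j\ge0$.
\item[(b)] If $c=h_J(d)>0$, then $h_J(k)\ge\min(k,c)+1$ for $0\le k<d$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\V(J_i)=\emptyset$ for all $i\ge d$, so (a) follows by iterating the lemma. For (b), suppose that $h_J(k)\le\min(k,c)$. Then $h_J$ is nonincreasing from degree $k$ on, so $h_J(d-1)\le\min(d-1,c)$. Now (a) gives $h_J(d)<c$, a contradiction.
\end{proof}

\section{Proofs of Dimension Results}

Let $I=I(\ell)\subset S$ have socle of degree $e\geq 1$, and write $h=h_I$. Since $h(k)$ is the rank of the pairing $\ell(fg)$ on $S_k\times S_{e-k}$, we have $h(k)=h(e-k)$. Replacing $S$ by the polynomial ring $S/(I_1)$ affects neither $h$ nor the condition $\V(I_d)=\emptyset$, so in bounding $h$ we may assume that $I_1=0$. For every linear form $y\neq 0$, the ideal $I:y$ is then Gorenstein with socle $f\mapsto\ell(yf)$ of degree $e-1$.

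\begin{lemma}\label{LEMMA Hyperplane}
Suppose that $I_1=0$ and $1\le d\le e$. For a linear form $y\ne0$ put $b=h_{I+(y)}$. Then
\begin{equation}\label{EQN Sum}
h(d)=\sum_{k\le d}b(k)-\sum_{k>e-d}b(k).
\end{equation}
If $h(d)-h(d-1)\le n-2$, then $y$ can be chosen so that $b(e+1-d)>0$.
\end{lemma}

\begin{proof}
Equation \eqref{EQN Split} in degrees $k$ and $e+1-k$, together with the symmetry of $h$ and $h_{I:y}$, gives
$$b(k)=h(k)-h_{I:y}(k-1),\qquad b(e+1-k)=h(k-1)-h_{I:y}(k-1).$$
Subtracting and summing over $k\le d$ proves \eqref{EQN Sum}.

For $y\in S_1$ and $g\in(S/I)_{d-1}$, the condition $yg=0$ consists of $h(d)$ linear equations on the Segre variety $\CP^{n-1}\times\CP^{h(d-1)-1}$. If the dimension $n+h(d-1)-2$ of this variety is at least $h(d)$, there is a solution. For such a $y$ we have $h_{I:y}(d-1)<h(d-1)$, that is, $b(e+1-d)>0$.
\end{proof}

We now bound the middle value of $h$ for the socle degrees $2d-2$, $2d-1$ and $2d$. The three bounds are $d$, $2d-1$ and $3d-2$.

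\begin{prop}\label{PROP Middle}
Let $d\ge2$ and $r\in\{0,1,2\}$. If $I\subset S$ is Gorenstein with socle of degree $e=2d-2+r$ and $\V(I_d)=\emptyset$, then
$$h(\lfloor e/2\rfloor)\ge d+r(d-1).$$
\end{prop}

\begin{proof}
We use induction on $r$. If $h(d-1)\le d-1$, then $h(2d-2)=0$ by Corollary \ref{COR Growth}(a). This proves the case $r=0$.

Let $r\ge1$, so that $h(\lfloor e/2\rfloor)=h(d)$, and assume that $I_1=0$. Since $\V(I_d)=\emptyset$, we have $\dim I_d\ge n$. If $n\le2$, this gives $h(d)\le d-1$, and then $h(2d-1)=0$ by Corollary \ref{COR Growth}(a), which is false. Thus $n\ge3$.

We claim that $y\neq 0$ can be chosen so that $c=b(d)$ is at least $r$. If $h(d)-h(d-1)\ge2$, then every $y$ has $c\ge2$. Otherwise Lemma \ref{LEMMA Hyperplane} gives a $y$ with $b(d+r-1)>0$, and Corollary \ref{COR Growth}(a), applied to $I+(y)$, rules out $c\le r-1$.

If $c\ge d$, then \eqref{EQN Split} and the induction hypothesis for $I:y\supseteq I$ give
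$$h(d)=c+h_{I:y}(d-1)\ge d+d+(r-1)(d-1)>d+r(d-1).$$
If $c\le d-1$, then Corollary \ref{COR Growth}, applied to $I+(y)$, gives
$$\sum_{k<d}b(k)\ge (c+1)d-\binom{c+1}{2},\qquad \sum_{k>d}b(k)\le\binom{c}{2}.$$
The coefficient of $b(d)$ in \eqref{EQN Sum} is $r-1$. Therefore
$$h(d)\ge(c+1)d-c^2+(r-1)c=d+r(d-1)+(c-r)(d-1-c),$$
and the last product is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Complex}]
Choose a nonzero $\ell\in S_{2d}^*$ vanishing on $W\cdot S_d$, and let $I=I(\ell)$. Then $W\subseteq I_d$, so $\codim W\ge h(d)\ge3d-2$ by Proposition \ref{PROP Middle}.

Now let $d=2$ and suppose that $h(2)\le5$. As above, we may assume that $I_1=0$, and then $n\ge3$. We have $h(2)\le2n-2$: this is clear for $n\ge4$, and for $n=3$ it follows from $\dim I_2\ge3$. By Lemma \ref{LEMMA Hyperplane} there is a $y$ with $b(3)>0$. Hence $I+(y)$ lies in a Gorenstein ideal $I'$ with socle of degree $3$. The case $r=1$ of Proposition \ref{PROP Middle} applies to both $I:y$ and $I'$, so $h(2)\ge h_{I:y}(1)+h_{I'}(2)\ge3+3$, a contradiction.
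\end{proof}

To pass to positive ideals we need a standard description of extreme rays; see \cite{RG}, \cite[Lemma 2.2 and Corollary 2.3]{NP} and \cite[Proposition 4.2 and Lemma 5.1]{PGI}. We include its proof. For a subspace $U\subseteq\rx_{2d}$, let $C_U$ be the cone of functionals in $\Sigma_{n,2d}^*$ that vanish on $U$. Theorem \ref{THM Main} needs only $U=0$.

\begin{lemma}\label{LEMMA Extreme}
Let $\ell\in C_U$ be nonzero and let $I=I(\ell)$. Then $\ell$ spans an extreme ray of $C_U$ if and only if $I_d\cdot\rx_d+U=I_{2d}$. In that case, if $I_d$ and $U$ have a common zero $z\in\CP^{n-1}$, then $z$ is real and $\ell$ is a point evaluation.
\end{lemma}

\begin{proof}
Since $I_{2d}=\ker\ell$, the equality says that every functional $\mu$ vanishing on $I_d\cdot\rx_d+U$ is a multiple of $\ell$. For such a $\mu$, the form $Q_\mu$ descends to $\rx_d/I_d$, where $Q_\ell$ is positive definite. So $\ell\pm\varepsilon\mu\in C_U$ for small $\varepsilon$, and if $\ell$ is extreme then $\mu\in\RR\ell$. Conversely, suppose that $\ell=\mu_1+\mu_2$ with $\mu_i\in C_U$. Each semidefinite form $Q_{\mu_i}$ vanishes on $I_d$, and so has $I_d$ in its kernel. The equality then forces $\mu_i\in\RR\ell$.

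Given $z$, scale it so that some coordinate $z_j$ is $1$. The real and imaginary parts of evaluation at $z$ are multiples of $\ell$, so there is an $\alpha\in\CC$ with $f(z)=\alpha\ell(f)$ for all $f\in\rx_{2d}$. Taking $f=x_j^{2d}$ shows that $\alpha>0$. Taking $f=x_j^{2d-1}x_i$ shows that each $z_i$ is real. Thus $\ell$ is evaluation at $\alpha^{-1/(2d)}z$.
\end{proof}

The examples below are those of \cite{NP,PGI}, made explicit on a grid as in \cite{BS}. We use the textbook fact that $n$ forms $f_1,\dots,f_n$ in $n$ variables with no common zero in $\CP^{n-1}$ are a regular sequence, and generate a Gorenstein ideal with socle of degree $\sum(\deg f_i-1)$.

\begin{proof}[Proof of Theorem \ref{THM Main}]
Lemma \ref{LEMMA Extreme} with $U=0$ gives $\V(I_d)=\emptyset$ and $I_d\cdot\rx_d=I_{2d}$. The bounds follow from Theorem \ref{THM Complex}, applied to $W=I_d\otimes\CC$.

It remains to attain them. For $d\ge3$ take $n=3$ and $(a_1,a_2)=(3,d)$. For $d=2$ take $n=4$ and $(a_1,a_2,a_3)=(2,2,2)$. In both cases $\sum(a_i-1)=d+1$. The forms $f_i=\prod_{j=0}^{a_i-1}(x_i-jx_n)$, for $i<n$, cut out the grid
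$$\Gamma=\{(v_1,\dots,v_{n-1},1)\mid v_i\in\{0,\dots,a_i-1\}\},$$
which has $N=3d$ or $N=8$ points respectively. Put $u_v=\prod_{i<n}(-1)^{v_i}\binom{a_i-1}{v_i}\ne0$, and for $g\in\rx_d$ put $t_v=u_vg(v)$. Then $\sum_{v\in\Gamma} t_v=0$, because this sum is a finite difference of order $d+1$. The monomials $\prod_{i<n} x_i^{k_i}$ with $k_i<a_i$ are a basis of the functions on $\Gamma$, and all but one have degree at most $d$. So every vector $(t_v)$ with sum zero comes from some $g$.

Fix $w\in\Gamma$ and define
$$\ell(f)=(N-1)\sum_{v\ne w}u_v^2f(v)-u_w^2f(w).$$
Then
$$Q_\ell(g)=(N-1)\sum_{v\ne w}t_v^2-\Big(\sum_{v\ne w}t_v\Big)^2=\sum_{\{v,v'\}\subset\Gamma\setminus\{w\}}(t_v-t_{v'})^2$$
is positive semidefinite of rank $N-2$, which is $3d-2$ or $6$. In particular, $\ell$ is not a point evaluation. The kernel of $Q_\ell$ contains a form $f_n$ with $t_v=1$ for $v\ne w$ and $t_w=1-N$, and this form has no zero on $\Gamma$. Hence $(f_1,\dots,f_n)\subseteq I(\ell)$ is a complete intersection with socle of degree $(d+1)+(d-1)=2d$. These two Gorenstein ideals have the same hyperplane in degree $2d$, so they are equal. Every $f_i$ has degree at most $d$, so $I(\ell)$ is maximal by Lemma \ref{LEMMA Extreme}.
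\end{proof}

Composing $\ell$ with the map that sets extra variables to zero gives examples for every larger $n$.

\section{Proof of the Positive Forms Theorem}\label{SEC Positive}

We keep the strategy of \cite{PGI}, which is to place the socle on finitely many nonreal points and count signs. The growth lemma replaces Cayley--Bacharach duality, and the points need not be reduced.

\begin{proof}[Proof of Theorem \ref{THM Positive}]
Put $n=3$ and $m=2d$. Suppose that a strictly positive form $p$ of degree $m+2$ lies in such an ideal, and let $U=p\cdot\rx_{m-2}$. The cone $C_U\subseteq\Sigma_{3,2m}^*$ is closed, pointed and nonzero, so it has an extreme ray. Let $\ell$ span this ray and let $I=I(\ell)$. Then $p\in I$, and $\V(p,I_m)=\emptyset$ by Lemma \ref{LEMMA Extreme}. No irreducible factor of $p$ can divide all of $I_m$, so some $q\in I_m$ is coprime to $p$. Choose a real linear form $y$ with $\V(p,q,y)=\emptyset$.

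Since $y$ is a nonzerodivisor modulo $(p,q)$, the space $(\rx/(p,q))_{2m}$ embeds in the finite-dimensional algebra $A_0=\rx/(p,q,y-1)$. Extend $\ell$ from this space to a functional $\lambda$ on $A_0$. Let $A\neq 0$ be the quotient of $A_0$ by the ideal $\{u\mid\lambda(uA_0)=0\}$, and let $V_k$ be the image of $\rx_k$ in $A$. The quadratic form $\lambda(u^2)$ is nondegenerate on $A$ and nonnegative on $V_m$.

As $p$ has no real zero, $A$ is a product of local algebras with residue field $\CC$. By Hensel's lemma it contains a square root of $-1$. Multiplication by this element changes the sign of the quadratic form, so the positive and negative indices are equal. Therefore
\begin{equation}\label{EQN Half}
\dim V_m\le\dim A/V_m.
\end{equation}

Let $J$ be the ideal spanned by the forms that map to zero in $A$, and put $b=h_{J+(y)}$. Hilbert functions do not change on extending scalars to $\CC$. We have $J:y=J$, so $b(k)=\dim V_k-\dim V_{k-1}$ by \eqref{EQN Split}. The ideal $J+(y)$ contains $p$, $q$ and $y$, so its part of degree $m+2$ has no zeroes. Modulo $y$, the form $q$ is a nonzero binary form of degree $m$, so $c=b(m+1)\le m$. By Lemma \ref{LEMMA Growth} we have $b(k)\ge k+1$ for $0\le k<c$, since otherwise $b(m+1)\le k<c$. Also $b(c)>0$, because either $c=0$ or $b(m+1)>0$. Using Corollary \ref{COR Growth}(a) from degree $m+1$ on, we obtain
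$$\dim A/V_m=\sum_{k>m}b(k)\le\binom{c+1}{2}<\sum_{k\le c}b(k)\le\dim V_m.$$
This contradicts \eqref{EQN Half}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{NP} G. Blekherman, \textit{Nonnegative polynomials and sums of squares}, J. Amer. Math. Soc. 25 (2012), 617--635.

\bibitem{PGI} G. Blekherman, \textit{Positive Gorenstein ideals}, Proc. Amer. Math. Soc. 143 (2015), 69--86. We refer to the version arXiv:1203.3775.

\bibitem{BS} G. Blekherman and R. Sinn, \textit{Extreme rays of Hankel spectrahedra for ternary forms}, arXiv:1406.1873.

\bibitem{BSiV} G. Blekherman, R. Sinn and M. Velasco, \textit{Do sums of squares dream of free resolutions?}, arXiv:1607.03551.

\bibitem{Green} M. Green, \textit{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in Algebraic Curves and Projective Geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989, 76--86.

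\bibitem{K} R. Kloosterman, \textit{Maximal families of nodal varieties with defect}, arXiv:1310.0227.

\bibitem{MNZ} J. Migliore, U. Nagel and F. Zanello, \textit{Bounds and asymptotic minimal growth for Gorenstein Hilbert functions}, arXiv:0801.1569.

\bibitem{EGH} OpenAI, \textit{Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{OP} G. Ottaviani and R. Paoletti, \textit{Syzygies of Veronese embeddings}, arXiv:math/9811131.

\bibitem{RG} M. Ramana and A. J. Goldman, \textit{Some geometric results in semidefinite programming}, J. Global Optim. 7 (1995), 33--50.

\bibitem{V} J. Vill, \textit{Bounds on Hilbert functions with application to convexity}, arXiv:2304.02332.

\end{thebibliography}

\end{document}
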